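\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\US}{\mathbb{S}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[A short proof of semiclassical resolvent bounds]{A short proof of semiclassical resolvent bounds for weakly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted resolvent bounds of Galkowski and Shapiro for $-h^2\Delta+V$ on $\R^n$, $n\neq 2$, where $V$ is real and bounded, and either decays slightly faster than $|x|^{-2}$ or is radially H\"older continuous. For $n\ge3$, earlier proofs assemble a Carleman weight and phase from pieces defined on several ranges of the radius. Here the derivative of the phase is the root of one cubic equation, the weight is explicit in terms of that root, and a single computation gives positivity at all radii. For $n=1$ no phase is needed.
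\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $n\neq2$, and let $V:\R^n\to\R$ be a bounded Borel function. This note concerns the self-adjoint operator
\[
P=P(h):=-h^2\Delta+V,\qquad h>0,
\]
on $L^2(\R^n)$, with domain $H^2(\R^n)$, and its weighted resolvent norms
\[
g_s^\pm(h,\ep):=\|\langle x\rangle^{-s}(P-E\pm i\ep)^{-1}\langle x\rangle^{-s}\|_{L^2\to L^2},\qquad s>\tfrac12,\ \ep>0.
\]
We write $x=r\theta$ with $r=|x|$ and $\theta\in\US^{n-1}$, and set
\[
\langle x\rangle=\langle r\rangle:=(1+r^2)^{1/2},\qquad C_s:=\max\{1,(2s-1)^{-1}\},\qquad \osc V:=\sup V-\inf V.
\]
The three theorems below are due to Galkowski and Shapiro \cite{gs}, apart from the explicit dependence on $s$ and $\osc V$. Our contribution is the proof.

The first theorem asks for no regularity, only the decay
\begin{equation}\label{e:decay}
|V|\le c_1\langle r\rangle^{-2}m(r),
\end{equation}
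where
\begin{equation}\label{e:m}
0<m\le1,\qquad \int_0^\infty m(r)^2\langle r\rangle^{-1}dr<\infty .
\end{equation}

\begin{theorem}\label{t:1}
Fix $n\ge3$, $c_1,E>0$, and $m$ obeying \eqref{e:m}. There exist $C>0$ and $h_0\in(0,1]$ such that \eqref{e:decay} implies
\[
g_s^\pm(h,\ep)\le C_s\exp\big(Ch^{-4/3}\log h^{-1}\big),\qquad s>\tfrac12,\ \ep>0,\ h\in(0,h_0].
\]
\end{theorem}

In the second theorem, decay is replaced by a radial H\"older condition of order $\alpha\in[0,1]$,
\begin{equation}\label{e:holder}
|V((r+y)\theta)-V(r\theta)|\le c_2y^\alpha\langle r\rangle^{-3}m(r)^2,\qquad r>0,\ 0<y<\delta,\ \theta\in\US^{n-1},
\end{equation}
together with the upper bounds
\begin{equation}\label{e:upper}
V\le C_V\ \text{ on }\R^n,\qquad V\le E_0\ \text{ on }\{|x|>R_E\}.
\end{equation}

\begin{theorem}\label{t:2}
Fix $n\ge3$, $c_2,R_E>0$, $C_V\in\R$, $E>E_0$, and $m$ obeying \eqref{e:m}. There exist $C>0$ and, for each $\delta>0$, a number $h_0\in(0,1]$, both independent of $\alpha$, such that \eqref{e:holder} and \eqref{e:upper} imply
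\[
g_s^\pm(h,\ep)\le C_s(1+\osc V)^{1/2}\exp\big(Ch^{-1-\sigma_\alpha}(\sigma_\alpha\log h^{-1}+1)\big),\qquad \sigma_\alpha:=\frac{1-\alpha}{3+\alpha},
\]
for all $s>1/2$, $\ep>0$ and $h\in(0,h_0]$.
\end{theorem}

On the line, the condition on the increments is
\begin{equation}\label{e:oned}
|V(x+y)-V(x)|\le c_0m_0(|x|),\qquad x\in\R,\ 0<y<\delta .
\end{equation}

\begin{theorem}\label{t:3}
Fix $n=1$, $c_0,R_E>0$, $C_V\in\R$, $E>E_0$, and $m_0\in L^1(0,\infty)$ with $0<m_0\le1$. There exist $C>0$ and, for each $\delta>0$, a number $h_0\in(0,1]$ such that \eqref{e:upper} and \eqref{e:oned} imply
\[
g_s^\pm(h,\ep)\le C_s\exp(Ch^{-1}),\qquad s>\tfrac12,\ \ep>0,\ h\in(0,h_0].
\]
\end{theorem}

\noindent{\bf Remark 1:} The hypotheses of \cite[Theorems 2 and 3]{gs} are phrased with limits superior. They give \eqref{e:holder}--\eqref{e:oned} with $c_2$ and $c_0$ doubled, $\delta=\delta_1$ or $\delta_0$, and $E_0=(E+3E_\infty)/4$. Here $E_\infty<E$ is understood, in both theorems, to be an upper bound for $\limsup_{|x|\to\infty}V$.

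\smallskip
\noindent{\bf Remark 2:} The factor $(1+\osc V)^{1/2}$ does not appear in \cite[Theorem 2]{gs}, where the constant in front may depend on $\delta$. It can be absorbed in that constant if $C_V$ bounds $|V|$. It can also be absorbed if \eqref{e:holder} is imposed on the closed half-line $r\ge0$, as in \cite{vo20}, since steps of length at most $y_0=\min(\delta,1)/2$ then give $|V(x)-V(0)|\le c_2\sum_{j\ge0}\langle jy_0\rangle^{-3}$. If neither is assumed, the printed statement asserts uniformity as $\inf V\to-\infty$, and we do not prove that. The argument in \cite{gs} does not give it either: the proof of Lemma 5.1 there uses $|V+E-(\varphi')^2|\le e^{C/h}$. Under that bound our factor is absorbed in the exponential.
\smallskip

Exponential bounds $g_s^\pm\le e^{C/h}$ go back to Burq \cite{bu98,bu02} for smooth coefficients, and to Cardoso and Vodev \cite{cavo} on manifolds of infinite volume. Datchev \cite{da14} gave an elementary proof for long range, radially Lipschitz potentials; see also \cite{gslip}. For compactly supported $L^\infty$ potentials, the exponent $h^{-4/3}\log h^{-1}$ was found by Klopp and Vogel \cite{klvo} and by Shapiro \cite{sh20}. Vodev obtained it for decay faster than $\langle r\rangle^{-3}$ \cite{vo19}, and treated H\"older potentials under a stronger decay condition than \eqref{e:holder} in \cite{vo20}. Shapiro \cite{sh23} later extended Theorem~\ref{t:1} to $n=2$ and to potentials with a long range part and a singularity at the origin. On the line, Datchev and Shapiro \cite{dash} handled integrable potentials, and Larra\'in-Hubach and Shapiro \cite{lash} allowed singular short range and discontinuous long range coefficients.

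The proofs closest to ours are those of \cite{gs,vo20,sh23}. In each, most of the work is the construction of a weight $w$ and a phase $\varphi$. These change form at an $h$-dependent radius, and the required inequality is checked range by range after several parameters have been tuned. We replace that construction by the two equations
\[
\varphi'+(\varphi')^3=\Big(\frac{\lambda b}{1+r}\Big)^3,\qquad w=\frac{b^2}{1+(\varphi')^2},
\]
where $\lambda$ is a constant and $b$ is bounded and increasing. The cubic passes by itself from $\varphi'\approx\lambda/(1+r)$ to an integrable tail. The main positive term is exactly $(b^2)'$, and each error is at most a fixed fraction of it at every radius. So there is no gluing radius and no cutoff, and Theorems~\ref{t:1} and~\ref{t:2} need only one computation, Proposition~\ref{p:key}. We also leave the Carleman estimate in bilinear form. It then extends to $H^2$ by continuity, which removes the weighted density argument of \cite[Section 6]{gs}.

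The remaining ingredients are borrowed, though all are proved below. The spherical energy comes from \cite{cavo,da14}, and we use it in the form given in \cite{vo19,gs}. Averaging $V$ at the scale $h^{2/(3+\alpha)}$ is from \cite{gs,vo20}. Correcting the profile $1/(1+r)$ by a bounded increasing factor adapted to $m$ is an idea of \cite{gs}, and $b$ is our version of that factor. Dividing an energy by its zeroth order coefficient, as $w$ does, recalls the classical Sonin function for second order ODEs. For $n=1$ we use a pointwise energy as in \cite{dash}.

\section{Preliminary calculations}

Put $E_0=0$ in Theorem~\ref{t:1}. Dividing $P-E$ by $E-E_0$ replaces $V$ by $(V-E_0)/(E-E_0)$ and multiplies $h$ and $\ep$ by fixed constants. We may therefore assume $E=1$ and $E_0=0$. Since $g_s^\pm\le\ep^{-1}$, we may also assume $\ep\le1$. Our only restrictions on $h$ are $h\le1/9$ and, in Theorems~\ref{t:2} and~\ref{t:3}, $h^{1/2}<\delta$.

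Constants $C$ depend only on the data fixed in the first sentence of the relevant theorem. We write $a^\pm=\max(\pm a,0)$ for positive and negative parts, and
\[
t:=1+r,\qquad \eta:=C_s^{-1}=\min(1,2s-1),\qquad k:=(1+\inf V^-)^{1/2}.
\]
The number $k$ serves only to track the dependence on $\inf V$, and equals $1$ in Theorem~\ref{t:1}. As $t^2\le2\langle r\rangle^2$,
\begin{equation}\label{e:s}
\langle r\rangle^{-2s}\le2t^{-1-\eta}.
\end{equation}

For the rest of this section $n\ge3$, and primes denote radial derivatives. Define
\[
\mu(r):=t^{-1}\max\{m(r)^2,\ t^{-1},\ \eta t^{-\eta}\}.
\]
Then, uniformly in $s$,
\begin{equation}\label{e:mu}
t^{-2}\le\mu\le t^{-1},\qquad \int_0^\infty\mu\,dr\le2+\int_0^\infty m^2t^{-1}dr\le C.
\end{equation}
Let $\sigma=1/3$ in Theorem~\ref{t:1} and $\sigma=\sigma_\alpha$ in Theorem~\ref{t:2}. The next lemma puts the hypotheses of the two theorems in a common form.

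\begin{lemma}\label{l:split}
There is $K\ge1$, depending only on the fixed data, with the following property. If $\lambda:=Kh^{-\sigma}$, then $V=V_h+R_h$, where $V_h$ is bounded and Lipschitz in $r$ uniformly in $\theta$, and almost everywhere
\begin{equation}\label{e:split}
V_h'+2t^{-1}V_h^+\le\lambda^2\mu t^{-2},\qquad R_h^2\le h\lambda^3\mu t^{-3},\qquad 1+V_h^-\ge k^2.
\end{equation}
\end{lemma}

\begin{proof}
Under \eqref{e:decay}, take $V_h=0$. Then $R_h^2\le4c_1^2\mu t^{-3}$, and $K^3\ge4c_1^2$ suffices.

Under \eqref{e:holder} and \eqref{e:upper}, let $\gamma=h^{2/(3+\alpha)}\le h^{1/2}<\delta$ and
\[
V_h(r\theta)=\gamma^{-1}\int_0^\gamma V((r+y)\theta)\,dy,\qquad\text{so that}\qquad V_h'=\gamma^{-1}\big(V((r+\gamma)\theta)-V(r\theta)\big).
\]
We have $\gamma^{\alpha-1}=h^{-2\sigma}$, $\gamma^{2\alpha}=h^{1-3\sigma}$ and $\langle r\rangle^{-3}m^2\le3\mu t^{-2}$. Hence
\[
|V_h'|\le3c_2h^{-2\sigma}\mu t^{-2},\qquad R_h^2\le9c_2^2h^{1-3\sigma}\mu t^{-3}.
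\]
Since $V_h^+$ vanishes for $r>R_E$ and $\mu\ge t^{-2}$, we also have $t^{-1}V_h^+\le|C_V|(1+R_E)^3\mu t^{-2}$. The first two inequalities in \eqref{e:split} follow for $K$ large, and the third holds because $V_h\le\sup V$.
\end{proof}

Now recall that
\begin{equation}\label{e:Lambda}
r^{\frac{n-1}2}(-\Delta)r^{-\frac{n-1}2}=-\partial_r^2+\Lambda,\qquad \Lambda:=r^{-2}\big(-\Delta_{\US^{n-1}}+\tfrac14(n-1)(n-3)\big)\ge0 .
\end{equation}
Let $p$ and $w$ be positive Lipschitz functions of $r\ge0$ with $w'\le2w/r$, and let $\varphi(r)=\int_0^rp$. For $v\in C_c^\infty(\R^n)$ put
\[
u=e^{\varphi/h}r^{\frac{n-1}2}v,\qquad G=e^{\varphi/h}r^{\frac{n-1}2}(P-1)v .
\]
Since $e^{\varphi/h}h\partial_re^{-\varphi/h}=h\partial_r-p$,
\[
h^2u''+Qu=2hpu'+Su-G,\qquad Q:=1+p^2-V_h-h^2\Lambda,\qquad S:=R_h+hp'.
\]
With the norm and inner product of $L^2(\US^{n-1})$, define the energy
\[
F(r):=\|hu'\|^2+\langle Qu,u\rangle .
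\]
It is locally Lipschitz on $(0,\infty)$. Completing a square, we find
\begin{align*}
F'&=\langle Q'u,u\rangle+4hp\|u'\|^2+2\real\langle Su,u'\rangle-2\real\langle G,u'\rangle\\
&\ge\langle Q'u,u\rangle-(4hp)^{-1}\|Su\|^2-2\real\langle G,u'\rangle .
\end{align*}
Because $(w\Lambda)'=(w'-2w/r)\Lambda\le0$, it follows that
\begin{equation}\label{e:wF}
(wF)'\ge w'\|hu'\|^2+\langle Tu,u\rangle-2w\real\langle G,u'\rangle,\qquad
T:=\big(w(1+p^2-V_h)\big)'-\frac{wS^2}{4hp}.
\end{equation}
It remains to make $T$ and $w'$ positive while keeping $w$ and $\varphi$ bounded.

\section{Proof of the main estimate ($n\ge3$)}

With $\lambda$ as in Lemma~\ref{l:split}, define $b$, $p>0$ and $w$ by
\begin{equation}\label{e:def}
b(r)=\exp\int_0^r\mu,\qquad p+p^3=\Big(\frac{\lambda b}{t}\Big)^3,\qquad w=\frac{b^2}{1+p^2},
\end{equation}
and put $A:=\lambda\sup b$. By \eqref{e:mu}, $1\le A\le Ch^{-\sigma}$. The map $p\mapsto p+p^3$ has a Lipschitz inverse, so all three functions are bounded and Lipschitz.

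\begin{proposition}\label{p:key}
For $0<h\le1/9$ we have, almost everywhere,
\begin{gather}
T\ge k^2\mu/(4\lambda^2),\label{e:T}\\
\mu/\lambda^2\le w'\le2w/t,\qquad w\le A^2/\lambda^2,\label{e:w}\\
p\le\lambda,\qquad 0\le\varphi\le A\log A+A/2.\label{e:phi}
\end{gather}
\end{proposition}

\begin{proof}
Logarithmic differentiation of \eqref{e:def} gives
\[
-\frac{p'}p=\frac{3(1+p^2)}{1+3p^2}\Big(\frac1t-\mu\Big),\qquad
\frac{w'}w=2\mu+\frac{6p^2}{1+3p^2}\Big(\frac1t-\mu\Big).
\]
Since $0<\mu\le1/t$, we get $0\le-p'\le3p/t$ and $2\mu w\le w'\le2w/t$. In particular $p\le p(0)\le\lambda$ and $w\ge w(0)\ge1/(2\lambda^2)$. Together with $w\le b^2$, this proves \eqref{e:w}. The cubic gives $p\le\min(A/t,A^3/t^3)$, and integrating over $t\ge1$ proves \eqref{e:phi}.

Next, \eqref{e:def} implies
\[
w\le\frac{t^2}{\lambda^2},\qquad \frac wp=\frac{t^3}{\lambda^3b}\le\frac{t^3}{\lambda^3},\qquad wp\le\frac{b^2}2 ,
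\]
the first because $p+p^3\le(1+p^2)^{3/2}$. By \eqref{e:split} and $t^{-2}\le\mu$, these three bounds control the three errors in $T$:
\begin{gather*}
(wV_h)'+w'V_h^-\le w\big(V_h'+2t^{-1}V_h^+\big)\le\mu,\\
\frac{wR_h^2}{2hp}\le\frac\mu2,\qquad\qquad
\frac{hw(p')^2}{2p}\le\frac{9hwp}{2t^2}\le\frac{\mu b^2}4 .
\end{gather*}
The main term is $(w(1+p^2))'=2\mu b^2$. Using $S^2\le2R_h^2+2h^2(p')^2$ and $b\ge1$, we conclude that
\[
T\ge\Big(2-1-\frac12-\frac14\Big)\mu b^2+w'V_h^-\ge\frac\mu4+\frac{(k^2-1)\mu}{\lambda^2}\ge\frac{k^2\mu}{4\lambda^2}.\qedhere
\]
\end{proof}

\section{The one dimensional case}

On the line there is no angular term, and Gronwall's inequality takes the place of both the weight and the phase.

\begin{proposition}\label{p:oned}
Under the hypotheses of Theorem~\ref{t:3}, $\osc V\le C/h$ and
\[
\sup_\R\big(|hv'|^2+k^2|v|^2\big)\le e^{C/h}\int_\R|(P-1)v|\,|hv'|\,dx,\qquad v\in C_c^\infty(\R).
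\]
\end{proposition}

\begin{proof}
Put
\[
V_h(x)=h^{-1}\int_0^hV(x+y)\,dy,\qquad \nu(x)=c_0m_0(|x|)+|C_V|\mathbf 1_{\{|x|\le R_E+1\}} .
\]
Since $h<\min(\delta,1)$, conditions \eqref{e:upper} and \eqref{e:oned} give $h|V_h'|\le\nu$ and $|V-V_h|+V_h^+\le\nu$. Hence $\osc V\le2\sup\nu+h^{-1}\|\nu\|_{L^1}\le C/h$.

The Lipschitz function $q:=1+V_h^-$ satisfies $q\ge k^2\ge1$, $h|q'|\le\nu$, and $|V-1+q|=|V-V_h+V_h^+|\le\nu$. So $F:=|hv'|^2+q|v|^2$ obeys
\[
hF'=2\real\Big[\big((V-1+q)v-(P-1)v\big)\overline{hv'}\Big]+hq'|v|^2\le2\nu F+2|(P-1)v|\,|hv'| .
\]
As $F$ vanishes near $-\infty$, Gronwall's inequality yields
\[
\sup F\le2h^{-1}e^{2\|\nu\|_{L^1}/h}\int_\R|(P-1)v|\,|hv'|\,dx.\qedhere
\]
\end{proof}

\section{Carleman estimate}

For $n=1$ set $Dv=hv'$, $\lambda=1$ and $\sigma=0$. For $n\ge3$ set
\[
Dv:=r^{-\frac{n-1}2}(h\partial_r+p)\big(r^{\frac{n-1}2}v\big),\qquad\text{so that}\qquad hu'=e^{\varphi/h}r^{\frac{n-1}2}Dv .
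\]
By \eqref{e:Lambda} and integration by parts, $\|(r^{(n-1)/2}v)'\|_{L^2(drd\theta)}\le\|\nabla v\|_{L^2}$ for $v\in C_c^\infty(\R^n)$, $n\ge3$. Since $p\le\lambda$, in either case $D$ extends by continuity to $H^1(\R^n)$, with
\begin{equation}\label{e:D}
\|Dv\|_{L^2}\le\|h\nabla v\|_{L^2}+\lambda\|v\|_{L^2}.
\end{equation}

\begin{lemma}\label{l:carleman}
Assume the hypotheses of Theorem~\ref{t:1}, \ref{t:2} or~\ref{t:3}. Then for all $v\in H^2(\R^n)$,
\begin{equation}\label{e:carleman}
\int\langle x\rangle^{-2s}\big(|Dv|^2+k^2|v|^2\big)dx\le M\int|(P-1)v|\,|Dv|\,dx,
\end{equation}
where $M=C_s\exp\big(Ch^{-1-\sigma}(\sigma\log h^{-1}+1)\big)$.
\end{lemma}

\begin{proof}
By \eqref{e:D}, both sides are continuous on $H^2$, so we may take $v\in C_c^\infty$. If $n=1$, multiply the estimate of Proposition~\ref{p:oned} by $\int\langle x\rangle^{-2s}dx$, which is at most $4C_s$ by \eqref{e:s}.

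Let $n\ge3$. The energy $F$ vanishes for large $r$. As $r\to0$ we have $\|u\|\to0$ and, since $\nabla_\theta v=O(r)$,
\[
\langle\Lambda u,u\rangle=e^{2\varphi/h}r^{n-3}\big(\|\nabla_\theta v\|^2+\tfrac14(n-1)(n-3)\|v\|^2\big)\to0 .
\]
Thus $\liminf_{r\to0}F(r)\ge0$, and so $\limsup_{r_0\to0}\int_{r_0}^\infty(wF)'dr\le0$. Integrating \eqref{e:wF} and using \eqref{e:T} and \eqref{e:w}, we obtain
\[
\int\mu\,e^{2\varphi/h}\big(|Dv|^2+k^2|v|^2\big)dx\le\frac{8A^2}h\int e^{2\varphi/h}|(P-1)v|\,|Dv|\,dx .
\]
By \eqref{e:s}, $\langle x\rangle^{-2s}\le2C_s\mu$. In view of \eqref{e:phi}, the estimate \eqref{e:carleman} therefore holds with the constant
\[
16C_sA^2h^{-1}\exp\big(h^{-1}(2A\log A+A)\big).
\]
This is at most $M$ because $1\le A\le Ch^{-\sigma}$.
\end{proof}

\section{Resolvent estimates}

\begin{proof}[Proof of Theorems~\ref{t:1}, \ref{t:2} and~\ref{t:3}]
Let $\|f\|_{L^2}=1$ and $v=(P-1\pm i\ep)^{-1}\langle x\rangle^{-s}f\in H^2$. Denote the left side of \eqref{e:carleman} by $X^2$, so that $\|\langle x\rangle^{-s}v\|_{L^2}\le X/k$. Put $\Theta=(1+\osc V)^{1/2}$, and note that $1-V\le k^2+\osc V\le k^2\Theta^2$.

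Pair the equation $(P-1\pm i\ep)v=\langle x\rangle^{-s}f$ with $v$. The imaginary and real parts give, for $\ep\le1$,
\[
\ep\|v\|_{L^2}^2\le X/k,\qquad
\ep\|h\nabla v\|_{L^2}^2\le X/k+\ep k^2\Theta^2\|v\|_{L^2}^2\le2k\Theta^2X .
\]
By \eqref{e:D}, $\ep\|v\|_{L^2}\|Dv\|_{L^2}\le(\sqrt2\,\Theta+\lambda)X$. Inserting $(P-1)v=\langle x\rangle^{-s}f\mp i\ep v$ into \eqref{e:carleman}, we find
\[
X^2\le M\big(\|\langle x\rangle^{-s}Dv\|_{L^2}+\ep\|v\|_{L^2}\|Dv\|_{L^2}\big)\le4\lambda\Theta MX .
\]
Hence $g_s^\pm(h,\ep)\le4\lambda\Theta M$. The factor $4\lambda\le Ch^{-1/3}$ is absorbed by enlarging the constant in $M$, and this proves Theorem~\ref{t:2}. Theorem~\ref{t:1} is the case $\sigma=1/3$, where $\osc V\le2c_1$. Theorem~\ref{t:3} is the case $n=1$, $\sigma=0$, where $\osc V\le C/h$ by Proposition~\ref{p:oned}.
\end{proof}

\end{document}
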